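\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\ii}{{\rm i}}\newcommand{\ee}{{\rm e}}\newcommand{\dd}{{\rm d}}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}\newcommand{\cN}{\mathcal N}\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}\newcommand{\cI}{\mathcal I}\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}\newcommand{\one}{\mathbf 1}\newcommand{\db}{\bar\partial}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\ev}{\operatorname{ev}}
\newcommand{\re}{\operatorname{Re}}\newcommand{\im}{\operatorname{Im}}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
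\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}

\title{\Large\bf Global solutions, spectral curves, and long-time behavior\\
of the periodic non-chiral intermediate long-wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the initial value problem for the periodic non-chiral intermediate long-wave (ncILW)
equation, the soliton equation whose quantization is a second quantization of the elliptic
Calogero--Sutherland model. We reduce the equation to a linear $q$-difference problem, and we prove
global well-posedness, with relatively compact orbits, for all real data in $H^s$, $s>-1/2$; this fails
for $s<-1/2$. Our main result is that every solution converges to an almost periodic solution as
$t\to+\infty$ and as $t\to-\infty$. Solutions are themselves almost periodic for an open dense set of
data, but not for all data.
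\end{abstract}

\section{Introduction}
The starting point of this paper is the work of Berntson, Langmann and Lenells \cite{BLL23}.
Following a proposal of Abanov, Bettelheim and Wiegmann \cite{ABW}, they showed that a second
quantization of the elliptic Calogero--Sutherland model is a quantum version of the periodic
{\em non-chiral intermediate long-wave} (ncILW) equation
\begin{equation}\label{ncILW}
\begin{split}
&u_t+2uu_x+Tu_{xx}+\tilde Tv_{xx}=0,\\
&v_t-2vv_x-Tv_{xx}-\tilde Tu_{xx}=0 .
\end{split}
\end{equation}
We determine the dynamics of this classical field theory for arbitrary real data. In short,
{\em every solution exists for all times and settles down, in each time direction, to an almost
periodic solution.}

We have scaled the period to $2\pi$ and the coupling constant of \cite{BLL23} to $2$. One parameter
$\delta>0$ remains, and
\begin{equation}
q\coloneqq\ee^{-\delta},\qquad D\coloneqq-\ii\partial_x,\qquad
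T=\ii\coth(\delta D),\qquad \tilde T=\ii/\sinh(\delta D)
\end{equation}
on functions of zero mean. The kernels of $T$ and $\tilde T$ are given by the $2\pi$-periodic
modification $\zeta_1$ of the Weierstrass $\zeta$-function with half-periods $(\pi,\ii\delta)$. The means
$\bar u$, $\bar v$ are conserved, and we put $m\coloneqq\bar u+\bar v$.

Equation \eqref{ncILW} was introduced in \cite{BLL20}. It has a Lax pair, a Hirota form, infinitely many
conservation laws, and multi-solitons governed by the elliptic Calogero--Moser system
\cite{BLL20,BLLI,BLLII}. To our knowledge, the literature contains no solution of its initial value
problem. For $\delta=\infty$ it splits into two Benjamin--Ono (BO) equations, for which there is a complete
theory: G\'erard, Kappeler and Topalov proved well-posedness and almost periodicity in $H^s$,
$s>-1/2$, by constructing global Birkhoff coordinates \cite{GK,GKT}, and G\'erard found an explicit
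solution formula \cite{G}. For the periodic chiral ILW equation, Gassot and Laurens proved
well-posedness for $s>-1/2$ by perturbing the BO equation \cite{GL}, and Harrop-Griffiths, Killip and
Vi\c{s}an proved bounds uniform in time for $-1/2<s\le0$ \cite{HKV}. Almost periodicity was recently
obtained for two other equations of trigonometric Calogero--Moser type \cite{GLe,Ba}.

Two features separate \eqref{ncILW} from the BO and ILW equations. First, the momentum
$\int(u^2-v^2)\,\dd x$ is indefinite and the energy is unbounded below, so these laws control no norm.
Second, the equation is of focusing type: the $k$th mode around a constant solution grows exponentially if
\begin{equation}\label{band}
k\tanh(\delta k/2)<m<k\coth(\delta k/2).
\end{equation}
Hence the phase space is not filled with almost periodic motions, and a description of all solutions has to
include those with singular spectral curves.

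We use several earlier ideas. Our Lax operator is an operator form of the Lax pair in \cite{BLLII}. Like
Krichever's Lax matrix for the elliptic Calogero--Moser system \cite{Kr80}, it has a spectral parameter
on an elliptic curve. Our a priori bounds use trace estimates in the manner of \cite{KVZ,Ta}, and we
approximate the evolution by commuting flows as in \cite{KV}. The long-time analysis is guided by the
classical picture of linear motion on the generalized Jacobian of a curve, here of infinite genus as in
\cite{MT,Kr89}, although we never construct a Jacobian. Apart from standard analysis, the proofs rely only on the
BO results quoted in Section~\ref{sec:BO}.

\noindent{\bf Organization of the paper.}
The results are stated in Section~\ref{sec:results}. Section~\ref{sec:pre} describes the Lax operator and its
spectral curve. In Section~\ref{sec:compact} we prove that isospectral deformations stay in compact sets.
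In Section~\ref{sec:flows} we construct commuting flows and solve the initial value problem, and in
Section~\ref{sec:long} we determine the long-time behavior. Section~\ref{sec:concl} contains concluding remarks.
Appendix~\ref{app:proofs} proves the spectral asymptotics, and Appendix~\ref{app:special} gives
two families of special solutions.

\noindent{\bf Notation.}
We write $f=\sum_k\hat f(k)\ee^{\ii kx}$ and $\la\lambda\ra\coloneqq1+|\lambda|$. The space
$\cH^s\coloneqq H^s(\R/2\pi\Z)^2$ has norm $\|\cdot\|_s$, and $\cH^s_\R$ is its real subspace. Pairs
$f=(f_0,f_1)$ are multiplied componentwise. We denote the $L^2$ inner product by $(\cdot,\cdot)$, and
\[
\la f,g\ra\coloneqq\frac1{2\pi}\int_0^{2\pi}(f_0g_0-f_1g_1)\,\dd x
\]
is a bilinear pairing. Almost periodic means almost periodic in the sense of Bohr.

\section{Summary of results}\label{sec:results}
We put $w\coloneqq-v$ and $U\coloneqq(u,w)$. All solutions are real-valued.

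\subsection{Global well-posedness}
\begin{theorem}\label{thm:gwp}
$(a)$ For smooth data, \eqref{ncILW} has a unique global smooth solution. For every $s>-1/2$, the
solution map extends continuously to a map $\cH^s_\R\to C(\R,\cH^s_\R)$, where convergence is locally uniform
in time. The union of the orbits starting in a compact subset of $\cH^s_\R$ is relatively compact.

$(b)$ For $s<-1/2$ and $t\ne0$, the map $U(0)\mapsto U(t)$ has no continuous extension to $\cH^s_\R$.
\end{theorem}
A solution with rough data will always mean this extension.

\subsection{Solution formula}
For $z\in\C^*$, let
\begin{equation}
\cH_+^s\coloneqq\{f\in\cH^s:\hat f_1(k)=q^k\hat f_0(k)\},\qquad
\cN_z\coloneqq\{f:\hat f_1(k)=zq^{-k}\hat f_0(k)\},
\end{equation}
and $\cH_+\coloneqq\cH_+^0$. An element of $\cH^s_+$ is the pair of boundary values of a periodic
holomorphic function in the strip $0<\im\xi<\delta$, and we identify it with this function. Let
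$\ev_\xi$ be evaluation at $\xi$, let $S$ be multiplication by $\ee^{\ii\xi}$, and let $\one$ be the constant
function $1$. The projection onto $\cH_+$ along $\cN_z$ and the {\em Lax operator} on $\cH_+$ are
\begin{equation}\label{PL}
P(z)f\coloneqq\sum_{k\in\Z}\frac{z\hat f_0(k)-q^k\hat f_1(k)}{z-q^{2k}}\,\ee^{\ii k\xi},\qquad
L_U(z)\coloneqq P(z)(D-U)\qquad(z\notin q^{2\Z}).
\end{equation}
Given the means, $U$ is equivalent to the function
\begin{equation}\label{Uplus}
U^+(\xi)\coloneqq\sum_{k\ne0}\frac{\hat u(k)+q^k\hat v(k)}{1-q^{2k}}\,\ee^{\ii k\xi},
\end{equation}
because $u(x)=\bar u+2\re U^+(x)$ and $v(x)=\bar v-2\re U^+(x+\ii\delta)$.

\begin{theorem}\label{thm:formula}
Let $U(t)$ be the solution with smooth data $U_0$, and let $q^2<r<1$, $t\in\R$, $0<\im\xi<\delta$.
Consider functions $g(z)$ with values in the dual of $\cH_+$ which are holomorphic near $r\le|z|\le r/q^2$ and satisfy
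\begin{equation}
g(z)=\ee^{\ii\xi}\,g(z/q^2)\,S^{-1}\ee^{\ii t(2L_{U_0}(z)-1)}\qquad(|z|=r).
\end{equation}
They form a one-dimensional space. A non-zero solution has $g(1)\one\ne0$, and
\begin{equation}
U^+(\xi,t)=\frac{g(1)U_0^++m\,g'(1)\one}{g(1)\one}+c(t),
\end{equation}
where $c(t)$ is fixed by the condition that $U^+$ has zero mean.
\end{theorem}
This is an elliptic counterpart of G\'erard's formula \cite{G}.

\subsection{Long-time behavior}
\begin{theorem}\label{thm:main}
Let $s>-1/2$.

$(a)$ For every solution $U(t)$ in $\cH^s_\R$ there are solutions $U_{+\infty}(t)$ and $U_{-\infty}(t)$,
almost periodic as functions $\R\to\cH^s_\R$, such that
\begin{equation}
\lim_{t\to\pm\infty}\|U(t)-U_{\pm\infty}(t)\|_s=0 .
\end{equation}

$(b)$ For data in an open dense subset of $\cH^s_\R$, $U(t)$ is itself almost periodic.

$(c)$ If \eqref{band} holds for some integer $k\ge1$, there is a smooth solution with
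$\bar u=\bar v=m/2$ which is not almost periodic.
\end{theorem}
Part $(a)$ has no smallness or genericity assumption. We prove it by splitting the flow into a linear flow on a
compact torus and a commuting flow given by quotients of exponential polynomials with real exponents.

\section{Prerequisites}\label{sec:pre}
From now on we fix $s>-1/2$, and $\sigma,\theta$ with $0<2\sigma<\theta<1$ and $-\sigma\le s$. Unless stated
otherwise, $U\in\cH_\R^{-\sigma}$ and $L=L_U$.

\subsection{The Lax operator}
Products of elements of $\cH_+$ lie in $\cH_+$, and $\cN_z\cN_{z'}\subset\cN_{zz'}$, whenever the products are defined. With respect to
$\la\cdot,\cdot\ra$, we have $\cH_+^\perp=\cH_+$ and $\cN_z^\perp=\cN_{1/z}$. (In such statements we omit Sobolev
indices.) By \eqref{PL},
\begin{equation}\label{shift}
P(q^2z)=SP(z)S^{-1},\quad L(q^2z)=S(L(z)+1)S^{-1},\quad
P(z)=\tilde P(z)+\frac{\one\la\cdot,\one\ra}{z-1},
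\end{equation}
with $\tilde P$ holomorphic for $q^2<|z|<q^{-2}$.

Let $a\coloneqq(1+q^{2D})^{-1/2}$ and $b\coloneqq q^Da$. We identify $H^t$ with $\cH^t_+$ by the unitary map
$h\mapsto(ah,bh)$, and we write $e_k\coloneqq\ee^{\ii kx}\in H^t$. Then $S$ is a weighted shift $e_k\mapsto e_{k+1}$, whose weights
lie in $(q,1)$ and tend to $1$ as $k\to+\infty$ and to $q$ as $k\to-\infty$. With $J(z)\coloneqq za^2-b^2$,
\begin{equation}\label{Q}
Q(\lambda,z)\coloneqq J(z)(L(z)-\lambda)=z\,a(D-u-\lambda)a-b(D-w-\lambda)b,
\end{equation}
\begin{equation}\label{cR}
\cR(\lambda,z)f\coloneqq(L(z)-\lambda)^{-1}P(z)f=Q(\lambda,z)^{-1}(zaf_0-bf_1).
\end{equation}
Multiplication by $U$ is compact from $\cH^t$ to $\cH^{t-1}$ for $\sigma\le t\le1-\sigma$. Hence $Q$ is Fredholm of index zero between
these spaces, and $L(z)$ has discrete spectrum. Its Riesz projections map $\cH_+^{\sigma-1}$ to $\cH_+^{1-\sigma}$ and
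are locally holomorphic in $(U,z)$. The operator $L(-1)=D-aua-bwb$ is self-adjoint, and it determines $U$. For every
$z<0$, $L(z)$ is self-adjoint in an equivalent inner product.

For $\kappa\ge1$ we put $W\coloneqq|D|+\kappa$ and $\|f\|_{t,\kappa}\coloneqq\|W^tf\|_0$. Since
$\sum_j(|j|+\kappa)^{-1}(|j+n|+\kappa)^{-1}\le C\log(2+|n|/\kappa)/(|n|+\kappa)$, the Hilbert--Schmidt norm gives
\begin{equation}\label{HS}
\|W^{-1/2}fW^{-1/2}\|\le C\kappa^{\sigma-1/2}\|f\|_{-\sigma,\kappa}.
\end{equation}

\subsection{The decoupled operator}\label{sec:BO}
Let $p_+$ and $p_-$ be the projections onto the modes $k\ge1$ and $k\le0$. The operator
\[
L^0\coloneqq D-p_+up_+-p_-wp_-
\]
consists, up to a shift and a reflection, of the BO Lax operators of $u$ and $v$. We use the following
results of \cite{GK} and \cite[Theorem 6 and Appendix A]{GKT}. There is a map $\Phi$, the Birkhoff map, which for
each $t>-1/2$ is a homeomorphism from the real zero-mean functions in $H^t$ onto the sequences with
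$\sum_{k\ge1}k^{1+2t}|\Phi_k|^2<\infty$. Both $\Phi$ and its inverse map bounded sets to bounded sets. With
$I_k(u)\coloneqq|\Phi_k(u-\bar u)|^2$, the eigenvalues of $L^0$ are
\begin{equation}\label{lambda0}
\lambda^0_n=n-\bar u-\sum_{k\ge n}I_k(u)\quad(n\ge1),\qquad
\lambda^0_{-n}=-n+\bar v+\sum_{k>n}I_k(v)\quad(n\ge0).
\end{equation}
Let $\psi^0_n$ be corresponding orthonormal eigenvectors, in the range of $p_+$ or $p_-$, and let $\Pi^0_n$ be the
orthogonal projections onto them. We denote by $\gamma_M$ the circle with diameter
$[-M-\frac12+\bar v,\,M+\frac12-\bar u]$.

\begin{lemma}\label{lem:asym}
Let $U$ range over a bounded set $\cB\subset\cH_\R^{-\sigma}$ and $z$ over a compact subset of
$\C^*\setminus q^{2\Z}$. There is $N$ such that the spectrum of $L(z)$ avoids $\gamma_M$ for $M\ge N$, and outside
$\gamma_N$ it consists of simple eigenvalues $\lambda_n(z)$, $|n|>N$. Let $\Pi_n(z)$ be their Riesz projections, and
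$\Pi_{\le M}(z)$ that of $\gamma_M$.

$(a)$ $\sum_{|n|>M}\sup_z\|\Pi_n(z)-\Pi^0_n\|\to0$ as $M\to\infty$, uniformly on $\cB$, and
$\Pi_{\le M}+\sum_{|n|>M}\Pi_n=1$ strongly.

$(b)$ If $\cB$ is bounded in $\cH^{s'}$, $s'\ge-\sigma$, then
$\sum_{|n|>N}|n|^{2t}\sup_z|\lambda_n(z)-\lambda^0_n|$ is bounded on $\cB$ for each $t<s'+\theta/2$, in
particular for some $t>0$.
\end{lemma}
\begin{proof} See Appendix~\ref{app:asym}. \end{proof}

\subsection{The spectral curve}
The {\em spectral curve} $\Gamma\subset\C\times\C^*$ is the set where $Q(\lambda,z)$ is not invertible. It is
invariant under
\[
\tau(\lambda,z)\coloneqq(\lambda+1,q^2z),\qquad\iota(\lambda,z)\coloneqq(\bar\lambda,\bar z).
\]
Near a point with $\dim\ker Q=d$, the Schur complement formula gives
\begin{equation}\label{Schur}
Q^{-1}=Q_0+Q_1\mathsf M^{-1}Q_2,
\end{equation}
with holomorphic operators $Q_i$ and a holomorphic $d\times d$ matrix $\mathsf M$. Thus $\Gamma$ is locally the
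analytic curve $\det\mathsf M=0$.

Let $\tilde\Gamma$ be the normalization of the reduced curve, after removing those lines $z=q^{2k}$ which are
components. A point of $\tilde\Gamma$ is {\em special} if it lies over a singular point of the reduced curve, if $\dd z=0$
there, or if $z\in q^{2\Z}$. Special points form a discrete set. At any other point $p=(\lambda,z)$, let $\Pi(p)$ be the
Riesz projection of $L(z)$ at $\lambda$. It is holomorphic in $p$, and by \eqref{Schur} it is meromorphic at the special points, with Laurent
coefficients of finite rank. By Lemma~\ref{lem:asym}, the image of each component of $\tilde\Gamma$ is open and closed in
$\C^*\setminus q^{2\Z}$, so it contains the half-line $z<0$. There $L(z)$ is diagonalizable, and by analytic continuation
\begin{equation}\label{semisimple}
L(z)\Pi(p)=\lambda\Pi(p).
\end{equation}

For a smooth pair $V$ we define the meromorphic differential
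\begin{equation}
\eta_V\coloneqq\tr\bigl(\Pi(p)P(z)V\bigr)\,\dd z/z
\end{equation}
on $\tilde\Gamma$. If $\Delta$ is a reduced local equation of $\Gamma$ and $\Delta\cR$ is holomorphic, then
\begin{equation}\label{Poincare}
\eta_V=-\tr(\Delta\cR V)\frac{\dd z}{z\,\partial_\lambda\Delta}=\tr(\Delta\cR V)\frac{\dd\lambda}{z\,\partial_z\Delta}.
\end{equation}
In this case $\eta_V$ is holomorphic at smooth points, and over a node it has at most simple poles with opposite residues.

We choose $q^2<r_1<r<r_2<1$ and call $\{r_1<|z|<r_2\}$ the {\em collar}. The annulus
$\cA\coloneqq\{r_1<|z|<r_2/q^2\}$ contains the collar and its image under $z\mapsto z/q^2$, the {\em outer collar}. We fix a
smooth real function $\chi(|z|)$ which is $0$ for $|z|$ near or below $r_1$, and $1$ for $|z|$ near or above $r_2$.

\begin{lemma}\label{lem:curve}
Let $U$ range over a bounded set $\cB\subset\cH^{-\sigma}_\R$. If $N$ is large, the part of $\Gamma$ with $z\in\cA$
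and $\lambda$ outside $\gamma_N$ has the following structure.

$(a)$ Over $\Lambda\coloneqq\{\lambda\text{ outside }\gamma_N:\ |\lambda-\lambda^0_n|>1/8\text{ for all }n\}$ it is a graph
$z=z_*(\lambda)$, and $z_*(\lambda)\to1$ as $\lambda\to\infty$.

$(b)$ Over each disc $|\lambda-\lambda^0_n|<1/4$, $|n|>N$, it is either a smooth sphere with three holes, or the union
of a disc $z=z_*(\lambda)$ and an annulus $\lambda=\lambda_n(z)$ meeting in one node. Formula \eqref{Poincare} applies here
and in $(a)$.

$(c)$ If $z_*\not\equiv1$ and both components of $V$ have zero mean, then on the graph in $(a)$ we have
$\oint_{\gamma_M}|\eta_V|=O(M^{-\epsilon})$ for some $\epsilon>0$, uniformly on $\cB$.
\end{lemma}
\begin{proof} See Appendix~\ref{app:curve}. \end{proof}

\section{Compactness of isospectral sets}\label{sec:compact}
A continuous path in $\cH^{-\sigma}_\R$ is {\em isospectral} if the means and the spectra of all $L(z)$ are constant
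along it. For $\cK\subset\cH^{-\sigma}_\R$, let $\cI(\cK)$ be the closure of the union of all isospectral paths starting in $\cK$.
By continuity of the resolvent, all elements of $\cI(\{U_0\})$ have the same means and spectra as $U_0$.

\begin{proposition}\label{prop:compact}
If $\cK$ is compact in $\cH^s_\R$, then so is $\cI(\cK)$.
\end{proposition}

\begin{remark}
The spectrum of the self-adjoint operator $L(-1)$ does not say which eigenvalues come from $u$ and which from $v$.
We recover this information from a Morse index at $z=q$. The multipliers $a'$, $b'$ in the proof are the Bogoliubov
coefficients of \cite{BLL23} at half-integer modes.
\end{remark}

\begin{proof}
{\em Step 1: a conserved counting function.} The multiplier $J=J(q)$ is positive on the range of $p_+$, negative on that of
$p_-$, and boundedly invertible. So for $\lambda\in\R$ the Hermitian form $Q(\lambda,q)$ is bounded below. Let
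$\nu(\lambda)$ be its number of negative eigenvalues. Along an isospectral path, $\nu(\lambda)$ is constant for every $\lambda$
outside the discrete spectrum of $L(q)$.

The multipliers $a'\coloneqq(q/|J|)^{1/2}a$ and $b'\coloneqq|J|^{-1/2}b$ differ from $p_+$ and $p_-$ by $O(q^{|k|})$ on the
$k$th mode. Let $A_\pm$ be the restriction of $\pm L^0$ to the range of $p_\pm$. Then
\begin{equation}
|J|^{-1/2}Q(\lambda,q)|J|^{-1/2}=(A_+-\lambda)\oplus(A_-+\lambda)+K,
\end{equation}
where $K=p_+up_+-a'ua'-p_-wp_-+b'wb'$. Expanding $a'-p_+$ and $b'-p_-$ in rank one operators, we see that
$K'\coloneqq W^{-1/2}KW^{-1/2}$ has trace norm at most $C\kappa^{-1/2}\|U\|_{-1/2,\kappa}$. Moreover, both $K$ and $-K$ are bounded
above by $K_+\oplus K_-$, where $K_\pm\coloneqq2W^{1/2}p_\pm|K'|p_\pm W^{1/2}$.

{\em Step 2: a bound in $\cH^{-\sigma}$.} Assume that
\begin{equation}\label{small}
\kappa^{\sigma-1/2}\|U\|_{-\sigma,\kappa}\le\epsilon_0 .
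\end{equation}
For small $\epsilon_0$, \eqref{HS} shows that all operators $A$ used below satisfy $W/2\le A+\kappa\le2W$. Let
$n(A;\lambda)$ count the eigenvalues below $\lambda$. If $n(A;\cdot)\ge n(A';\cdot)$ and the resolvents differ by a trace class operator, then
\begin{equation}\label{count}
\int\frac{n(A;\lambda)-n(A';\lambda)}{(|\lambda|+\kappa)^2}\,\dd\lambda\asymp\tr\bigl((A+\kappa)^{-1}-(A'+\kappa)^{-1}\bigr),
\end{equation}
since equality holds with $\lambda$ in place of $|\lambda|$. Put $\nu^0(\lambda)\coloneqq n(A_+;\lambda)+n(A_-;-\lambda)$. By the min-max
principle, both $\nu$ and $\nu^0$ lie between the corresponding sums for $A_\pm+K_\pm$ and for $A_\pm-K_\pm$. By
\eqref{count},
\begin{equation}\label{nunu0}
\kappa\int\frac{|\nu-\nu^0|}{(|\lambda|+\kappa)^2}\,\dd\lambda\le C\kappa^{-1/2}\|U\|_{-1/2,\kappa}.
\end{equation}

Let $\bar\nu$ be the function $\nu^0$ for the constant pair $\bar U=(\bar u,\bar w)$. By \eqref{lambda0}, each of the two counting functions
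in $\nu^0$ dominates the one in $\bar\nu$. On the range of $p_+$, let $R_0\coloneqq(D-\bar u+\kappa)^{-1}$ and
$u'\coloneqq p_+(u-\bar u)p_+$. Since $u'$ has zero diagonal, the resolvent identity gives
\begin{multline*}
\tr\bigl((A_++\kappa)^{-1}-R_0\bigr)=\tr\bigl(R_0u'(A_++\kappa)^{-1}u'R_0\bigr)\\
\asymp\sum_{j,k\ge1,\ j\ne k}\frac{|\hat u(j-k)|^2}{(j+\kappa)^2(k+\kappa)}\asymp\kappa^{-1}\|u-\bar u\|^2_{-1/2,\kappa},
\end{multline*}
and similarly for $A_-$. Hence the conserved quantity $\kappa\int(\nu-\bar\nu)(|\lambda|+\kappa)^{-2}\dd\lambda$ is comparable to
$\|U-\bar U\|^2_{-1/2,\kappa}$, up to the error \eqref{nunu0}. If $U_0\in\cK$ and $U$ are joined by an isospectral path and both satisfy
\eqref{small}, it follows that
\[
\|U\|^2_{-1/2,\kappa}\le C\|U_0\|^2_{-1/2,\kappa}+C/\kappa .
\]
If \eqref{small} holds for $\kappa_0$, it holds for all $\kappa\ge\kappa_0$. Integrating against
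$\kappa^{-2\sigma}\dd\kappa$ over $[\kappa_0,\infty)$ then gives $\|U\|_{-\sigma,\kappa_0}\le C_\cK$, with $C_\cK$ independent of
$\kappa_0$. Choose $\kappa_0$ so large that \eqref{small} holds on $\cK$ and $\kappa_0^{\sigma-1/2}C_\cK<\epsilon_0$. By
continuity, \eqref{small} persists along every isospectral path from $\cK$. So $\cI(\cK)$ is bounded in $\cH^{-\sigma}$.

{\em Step 3: regularity and compactness.} Let $d_n(U)$ be the sum of actions appearing in the formula \eqref{lambda0} for $\lambda^0_n$. For
$t>-1/2$, the series $\sum_n\la n\ra^{2t}d_n$ is comparable to $\sum_kk^{1+2t}(I_k(u)+I_k(v))$, and the tails of one
are uniformly small if and only if those of the other are. Suppose that $\cI(\cK)$ is bounded in $\cH^{s'}$, $-\sigma\le s'\le s$. As
$\lambda_n(-1)$ is conserved, Lemma~\ref{lem:asym}$(b)$ gives
\[
\sum_n\la n\ra^{2s'+\theta/2}\,|d_n(U)-d_n(U_0)|\le C
\]
for $U$ and $U_0$ as above. By the properties of $\Phi$, $\cI(\cK)$ is bounded in $\cH^{\min(s,s'+\theta/4)}$. After finitely many steps we reach
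$s'=s$. The same estimate then shows that the tails of $\sum\la n\ra^{2s}d_n(U)$ are uniformly small, because this holds on
$\cK$. Thus the Birkhoff coordinates of $u$ and $v$ stay in a compact set.
\end{proof}

\section{Commuting flows and the initial value problem}\label{sec:flows}

\subsection{Twists}
A {\em generator} is a finite family of pairs $(\gamma,F)$, where $\gamma$ is a circle and $F(\lambda,z)$ is a polynomial in
$\lambda$ with coefficients in $C_c^\infty(\C^*\setminus q^{2\Z})$. We require the family to be invariant under reflecting $\gamma$ in the real axis and
replacing $F$ by $\overline{F\circ\iota}$. The generator is {\em defined at $U$} if each $\gamma$ avoids the spectrum of $L_U(z)$ for $z$ in the support of
$F$. We then put
\begin{equation}
f(z)\coloneqq\sum_{(\gamma,F)}\frac1{2\pi\ii}\oint_\gamma F(\lambda,z)(\lambda-L_U(z))^{-1}\dd\lambda,\qquad
\varpi_U\coloneqq\sum_{k\in\Z}q^{2k}S^{-k}f(q^{2k}z)S^k\,\dd\bar z,
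\end{equation}
and we denote the generator by $\varpi$. By \eqref{shift}, each term of $\varpi_U$ is a function of $L_U(z)$.

\begin{definition}
Let $U$ and $U'$ have the same means. Let $G(z)$ be invertible on $\cH^t_+$ for $|t|\le1-\sigma$, with
\begin{equation}\label{dress}
L_{U'}(z)G(z)=G(z)L_U(z),\qquad G(1)\one=\one .
\end{equation}
We call $U'$ the {\em $\varpi$-twist} of $U$ if there is such a $G$ which is smooth on $\C^*$ and satisfies
\begin{equation}\label{twist1}
G(q^2z)=SG(z)S^{-1},\qquad\db G=\ii G\varpi_U .
\end{equation}
Given an operator function $C(z)$ on $|z|=r$, we call $U'$ the {\em $C$-twist} of $U$ if there is such a $G$ which is holomorphic near $r\le|z|\le r/q^2$ and satisfies
\begin{equation}\label{twist2}
G(z)=SG(z/q^2)S^{-1}C(z)\qquad(|z|=r).
\end{equation}
\end{definition}

If $f\,\dd\bar z=\phi\,\db\chi$, with $\phi$ a holomorphic function of $(L_U(z),z)$ on the collar, then a $\varpi$-twist is an
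$\ee^{\ii\phi}$-twist. To see this, multiply $G$ from the right by $\ee^{\ii(1-\chi)\phi}$ on the collar, and by
$S^{-1}\ee^{-\ii(\chi\phi)(q^2z)}S$ on the outer collar.

For $0<\im\xi<\delta$, the {\em linear problems} associated with \eqref{twist1} and \eqref{twist2} are
\begin{gather}
g(q^2z)=\ee^{\ii\xi}g(z)S^{-1},\qquad\db g=\ii g\varpi_U,\label{lin1}\\
g(z)=\ee^{\ii\xi}g(z/q^2)S^{-1}C(z)\quad(|z|=r),\qquad \db g=0,\label{lin2}
\end{gather}
respectively, where $g(z)$ lies in the dual of $\cH_+$.

\begin{lemma}\label{lem:linear}
If $U'$ is a twist of $U$, then the solutions of the associated linear problem are the multiples of $\ev_\xi G$. In
particular, twists are unique. Any non-zero solution satisfies
\begin{equation}\label{recover}
U'^+(\xi)=\frac{g(1)U^++m\,g'(1)\one}{g(1)\one}+c,
\end{equation}
with $c$ independent of $\xi$.
\end{lemma}
\begin{proof}
A function $g$ is a solution if and only if $gG^{-1}=\sum_ly_lz^l$ is holomorphic and
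$y_lS=q^{-2l}\ee^{\ii\xi}y_l$. The spectrum of $S$ lies in the annulus with radii $q$ and $1$, and $q<|\ee^{\ii\xi}|<1$. So $y_l=0$ for $l\ne0$,
and $y_0$ is a multiple of $\ev_\xi$. The condition $\ev_\xi G(1)\one=1$ fixes the multiple. Hence $G$, $L_{U'}$ and $U'$ are
unique. By \eqref{PL} and \eqref{Uplus},
\[
L_U(z)\one=-\frac{m}{z-1}\one-\bar u\one-U^++O(z-1),
\]
and the residue of $L_{U'}(z)$ at $z=1$ maps into $\C\one$. Apply \eqref{dress} to $\one$ and let $z\to1$ modulo
$\C\one$. This gives $U'^+\equiv G(1)U^++mG'(1)\one$, which is \eqref{recover}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:formula}}
In \eqref{ncILW}, $T\partial_x^2$ is skew-adjoint and $\tilde T\partial_x^2$ is smoothing. The standard energy method
therefore gives a unique local solution for smooth data, which stays smooth as long as its $\cH^2$ norm is bounded.

Write $U=\bar U+U^++U^-$, where $U^-\coloneqq\overline{U^+}\in\cN_1$. Comparing Fourier coefficients shows that \eqref{ncILW} is
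\begin{equation}\label{compactform}
U_t+2UU_x+\ii(U^+-U^-)_{xx}=0 .
\end{equation}
Let $B_\pm\coloneqq-D^2\pm2(DU^\pm)$. Then $B_-(D-U)-(D-U)B_+=2U(DU)-D^2(U^+-U^-)$ is a multiplication operator, and by
\eqref{compactform} it equals $\ii U_t$. We restrict this identity to $\cH_+$ and apply $P(z)$. The operator $B_-=B_+-2(DU)$
preserves $\cN_z$, and $[D,L]=-P(z)(DU)$. Therefore
\begin{equation}
L_t=\ii[B,L],\qquad B(z)\coloneqq B_++2DL(z).
\end{equation}
Since $D\one=0$, $B(z)$ is holomorphic for $q^2<|z|<q^{-2}$ and $B(1)\one=0$. By \eqref{shift},
\begin{equation}\label{Bjump}
B(z)-SB(z/q^2)S^{-1}=2L(z)-1\qquad(q^2<|z|<1).
\end{equation}
With $\mathcal U\coloneqq aua+bwb$, $B(z)$ is the sum of the self-adjoint operator $D^2-D\mathcal U-\mathcal UD$ and a holomorphic family
which is bounded on every $\cH_+^t$. So $G_t=\ii BG$, $G|_{t=0}=1$, has a unique solution, which is invertible on every $\cH^t_+$ and holomorphic in
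$z$. It satisfies \eqref{dress} for the pair $U_0$, $U(t)$. By \eqref{Bjump}, $G(z)\ee^{-\ii t(2L_{U_0}(z)-1)}$ and
$SG(z/q^2)S^{-1}$ solve the same evolution equation. Hence
\begin{equation}\label{PDEtwist}
U(t)\text{ is the }\ee^{\ii t(2L_{U_0}-1)}\text{-twist of }U_0 .
\end{equation}
In particular, $U(t)$ is an isospectral path. By Proposition~\ref{prop:compact} with $s=2$, it is global.
Theorem~\ref{thm:formula} now follows from Lemma~\ref{lem:linear}.\qed

\subsection{Flows of finite rank}
\begin{proposition}\label{prop:flows}
Let $\cK\subset\cH^s_\R$ be compact, and let $\varpi$ be defined on $\cI(\cK)$. Every $U\in\cI(\cK)$ has a
$t\varpi$-twist $\Psi_{t\varpi}U\in\cI(\cK)$ for all $t\in\R$. It is the flow of a vector field $X_\varpi$, smooth near
$\cI(\cK)$ in $\cH^{-\sigma}_\R$, with
\begin{equation}\label{X}
\la X_\varpi(U),V\ra=-\frac1\pi\int\tr\bigl(f(z)P(z)V_x\bigr)\frac{\dd^2z}{z}.
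\end{equation}
Moreover, $\Psi_{\varpi}\Psi_{\varpi'}=\Psi_{\varpi+\varpi'}$.
\end{proposition}
\begin{proof}
Fix $z'$ and write $f(z')P(z')=\psi\la\varphi,\cdot\ra$. Here $\psi$ is a row of elements of $\cH^{1-\sigma}_+$ forming a basis of
the range, and $\varphi$ is a column of elements of $\cN_{1/z'}\cap\cH^{1-\sigma}$. Define
\[
\rho(z')\coloneqq\psi\varphi\in\cH^{1-\sigma},\qquad B(z,z')h\coloneqq\psi\,P(z/z')(\varphi h).
\]
Both depend linearly on the finite rank operator $f(z')P(z')$, hence smoothly on $(U,z')$. We claim that
\begin{equation}\label{comm}
[L(z),B(z,z')]=P(z)(D\rho(z')).
\end{equation}
Since $f(z')$ commutes with $L(z')$, there is a matrix $\ell$ such that
\[
\psi^-\coloneqq(D-U)\psi-\psi\ell\in\cN_{z'},\qquad\varphi^+\coloneqq(-D-U)\varphi-\ell\varphi\in\cH_+ .
\]
Then $D\rho=\psi^-\varphi-\psi\varphi^+$. Let $h\in\cH_+^{1-\sigma}$, $h^-\coloneqq(D-U-L(z))h\in\cN_z$ and
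$y\coloneqq P(z/z')(\varphi h)$. Applying $P(z/z')$ to
$D(\varphi h)=\varphi L(z)h+\varphi h^--\ell\varphi h-\varphi^+h$ gives
$Dy=P(z/z')(\varphi L(z)h)-\ell y-\varphi^+h$. Hence
\[
(D-U)(\psi y)=\psi^-y+B(z,z')L(z)h-\psi\varphi^+h .
\]
As $\psi^-(y-\varphi h)\in\cN_z$, applying $P(z)$ proves \eqref{comm}.

Now put
\[
X_\varpi\coloneqq\frac1\pi\int\partial_x\rho(z')\frac{\dd^2z'}{z'},\qquad B(z)\coloneqq\frac1\pi\int B(z,z')\frac{\dd^2z'}{z'} .
\]
Then \eqref{X} holds. By \eqref{cR} and $Q(\bar\lambda,\bar z)=Q(\lambda,z)^*$, the traces in \eqref{X} at $z$ and $\bar z$ are
complex conjugate for real $V$, so $X_\varpi$ is real. The function $B(z)$ is smooth, $B(q^2z)=SB(z)S^{-1}$, and $B(1)\one=0$ because
$\varphi\in\cN_{1/z'}$. The singular part of $B(z,z')$ at $z=z'$ is $z'f(z')/(z-z')$, whence $\db B=\varpi_U$.

Along $U_t=X_\varpi(U)$, \eqref{comm} gives $L_t=\ii[B,L]$. The solution of $G_t=\ii BG$, $G|_{t=0}=1$, therefore satisfies \eqref{dress}, and
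$(G^{-1}\db G)_t=\ii G^{-1}\varpi_{U(t)}G=\ii\varpi_{U(0)}$. So $U(t)$ is the $t\varpi$-twist of $U(0)$. The flow is isospectral, so it
preserves the compact set $\cI(\cK)$ and is complete there. The group law follows by multiplying the operators $G$ and using
the uniqueness of twists.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gwp}}
The next lemma says that a nearly unitary twist of high eigenvalues has little effect, however large its phases are.

\begin{lemma}\label{lem:stable}
Let $U_j$ and $U_j'$ lie in a compact subset of $\cH^s_\R$. Suppose that $U'_j$ is the $C_j$-twist of $U_j$, where
\[
C_j(z)=1+\sum_{|n|>M_j}\bigl(\ee^{\ii\phi_{j,n}(z)}-1\bigr)\Pi_n(z),\qquad M_j\to\infty,
\]
and $\sup_{n,|z|=r}|\phi_{j,n}(z)-\omega_{j,n}|\to0$ for some $\omega_{j,n}\in\R$. Then $\|U'_j-U_j\|_s\to0$.
\end{lemma}
\begin{proof}
We may assume that $U_j\to U$ and $U_j'\to U'$, and we must show $U'=U$. The unitary operators
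$C^0_j\coloneqq1+\sum_{|n|>M_j}(\ee^{\ii\omega_{j,n}}-1)\Pi^0_n$ commute with $p_\pm$. They and their adjoints tend to $1$ strongly, because the
operators $L^0$ converge in norm resolvent sense. By Lemma~\ref{lem:asym}$(a)$, $\|C_j(z)-C_j^0\|\to0$ uniformly in $z$.

Fix $\xi$, and let $g_j=\sum_lg_{j,l}z^l$ be $\ev_\xi G_j$ normalized in $L^2$ of the two circles $|z|=r$ and $|z|=r/q^2$. By \eqref{lin2},
\[
\sum_lr^{2l}\,\bigl\|g_{j,l}-\ee^{\ii\xi}q^{-2l}g_{j,l}S^{-1}C^0_j\bigr\|^2\to0 .
\]
We have $\|y\|\le\|yS^{-1}C_j^0\|\le\|y\|/q$ for all $y$. So for $l\ne0$ the $l$th norm in this sum is at least
$c(1+q^{-2l})\|g_{j,l}\|$, and therefore $g_j-g_{j,0}\to0$.

Along a subsequence, $g_{j,0}$ converges weakly to some $y$. Then $y=\ee^{\ii\xi}yS^{-1}$, so $y$ is a multiple of $\ev_\xi$. The differences
$y_j\coloneqq g_{j,0}-y$ tend to zero weakly, and $y_j-\ee^{\ii\xi}y_jS^{-1}C^0_j\to0$ in norm. Multiply by $p_\pm$ and use the limits of
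the weights of $S$. This gives
\[
\|y_jp_+\|=|\ee^{\ii\xi}|\,\|y_jp_+\|+o(1),\qquad\|y_jp_-\|=q^{-1}|\ee^{\ii\xi}|\,\|y_jp_-\|+o(1).
\]
As $q<|\ee^{\ii\xi}|<1$, we get $y_j\to0$. Thus $g_j\to y\ne0$, locally uniformly inside the annulus. Since $\ev_\xi G_j(1)\one=1$, we conclude that
$\ev_\xi G_j(-1)\to\ev_\xi$ in norm, for every $\xi$.

Let $\psi$ be an eigenvector of $L_U(-1)$, and fix a small interval around its eigenvalue. Let $\psi_j\to\psi$ be its projection onto the corresponding spectral
subspace of $L_{U_j}(-1)$. The vectors $G_j(-1)\psi_j$ lie in the corresponding spectral subspaces of $L_{U'_j}(-1)$, which converge to a finite-dimensional eigenspace of
$L_{U'}(-1)$. They converge to $\psi$ at each point of the strip, and finitely many point values control the norm on these subspaces. So $\psi$ is an
eigenvector of $L_{U'}(-1)$ with the same eigenvalue. Hence $L_{U'}(-1)=L_U(-1)$ and $U'=U$.
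\end{proof}

Let smooth data $U_j$ converge to $U$ in $\cH^s_\R$, and let $\cK$ consist of $U$ and the $U_j$ with $j$ large. For large $M$, the generator
$\varpi_M\coloneqq(\gamma_M,(2\lambda-1)\partial_{\bar z}\chi)$, with $\gamma_M$ formed from the means of $U$, is defined on $\cI(\cK)$. Its flow is the twist by
$\ee^{\ii t(2L-1)\Pi_{\le M}}$. Multiply the operator $G$ of \eqref{PDEtwist} from the right by the inverse of the operator $G$ of this twist. This shows that $U_j(t)$ is a
twist of $\Psi_{t\varpi_M}U_j$ as in Lemma~\ref{lem:stable}, with $\phi_n=t(2\lambda_n(z)-1)$ for $|n|>M$. By Lemma~\ref{lem:asym}$(b)$, we may take $\omega_n=t(2\lambda_n^0-1)$. Hence, for each $t_0$,
\[
\lim_{M\to\infty}\ \sup_{j,\,|t|\le t_0}\|U_j(t)-\Psi_{t\varpi_M}U_j\|_s=0 .
\]
For fixed $M$, $\Psi_{t\varpi_M}U_j\to\Psi_{t\varpi_M}U$ uniformly for $|t|\le t_0$ in $\cH^{-\sigma}$, and hence in $\cH^s$ by
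compactness. So $U_j(t)$ converges, uniformly for $|t|\le t_0$, to
\begin{equation}\label{limitflow}
U(t)\coloneqq\lim_{M\to\infty}\Psi_{t\varpi_M}U\in\cI(\{U\}).
\end{equation}
As the sequence $U_j$ was arbitrary, this extension is continuous. With Proposition~\ref{prop:compact}, this proves part $(a)$.
Part $(b)$ is proved in Appendix~\ref{app:special}.\qed

\section{Long-time behavior}\label{sec:long}
We fix $U_0\in\cH^s_\R$. All elements of the compact set $\cI\coloneqq\cI(\{U_0\})$ have the same $\tilde\Gamma$. Let
\[
\Sigma\coloneqq\tilde\Gamma/\tau,
\]
a Riemann surface which may be disconnected and of infinite genus. Let $\Sigma^\circ$ be the complement of the special points. By Lemma~\ref{lem:asym} we can
choose the collar so that no special point lies over it. The graph of $\lambda_n$ over the collar is the {\em $n$th collar} of
$\Sigma$. A function or form on $\Sigma$ is {\em symmetric} if its pullback by $\iota$ is its complex conjugate.

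\subsection{Flows generated by forms on the spectral curve}
By a partition of unity, a smooth symmetric $(0,1)$-form $\varpi$ with compact support in $\Sigma^\circ$ is a generator defined on $\cI$, with
$\varpi_U=\sum_{p\text{ over }z}\varpi(p)\Pi(p)$. By \eqref{X}, $\la X_\varpi,V\ra$ is a constant multiple of
$\int_\Sigma\varpi\wedge\eta_{V_x}$.

We call a smooth symmetric $(0,1)$-form supported in $\Sigma^\circ$ {\em admissible} if, outside a compact set, it is supported on the collars and equals
$\phi_n\db\chi$ on the $n$th collar. Here $\phi_n$ is holomorphic, and $\sup_{|z|=r}|\phi_n-\omega_n|\to0$ as $|n|\to\infty$ for some $\omega_n\in\R$. Remove from an admissible $\varpi$ the
collars with $|n|>M$. By the group law and Lemma~\ref{lem:stable}, the resulting twists converge uniformly on $\cI$ as $M\to\infty$. We call the limit
$\Psi_\varpi$. It is continuous and obeys the group law. By \eqref{semisimple} and \eqref{limitflow}, the ncILW flow on $\cI$ is
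$\Psi_{t\varpi_H}$, where
\[
\varpi_H\coloneqq(2\lambda-1)\db\chi\quad\text{over the collar}.
\]

An {\em angle form} is a form $\alpha=\dd\vartheta$, where $\vartheta:\Sigma\to\R/\Z$ is smooth, $\iota$-invariant, and zero outside a compact subset of
$\Sigma^\circ$. An example is $\dd\chi$ on the $n$th collar, which we denote by $\dd\chi_n$.

\begin{lemma}\label{lem:torus}
Let $(\alpha_i)$ consist of finitely many angle forms together with all $\dd\chi_n$, $|n|>N$. Then
$(\omega_i)\mapsto\Psi_{\sum_i\omega_i\alpha_i^{0,1}}$ is a continuous action of the compact group $\prod_i\R/2\pi\Z$ on $\cI$.
\end{lemma}
\begin{proof}
The function $G(z)=1+\sum_{p\text{ over }z}(\ee^{2\pi\ii\vartheta(p)}-1)\Pi(p)$ shows that $U$ is its own $2\pi\alpha^{0,1}$-twist. So each
flow is $2\pi$-periodic. By Lemma~\ref{lem:stable}, the truncations converge uniformly in $U$ and $(\omega_i)$.
\end{proof}

The following flows are responsible for the solutions which are not almost periodic.

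\begin{lemma}\label{lem:split}
Let $Z\subset\Sigma$ be a finite set of special points. Let $F_1$ be a smooth symmetric function supported in sufficiently small discs around
$Z$, holomorphic near $Z$, and purely imaginary on $Z$. Then, for each $U\in\cI$, $\Psi_{t\db F_1}U$ converges in $\cH^s$ as
$t\to+\infty$ and as $t\to-\infty$.
\end{lemma}
\begin{proof}
By an {\em exponential polynomial} we mean a finite linear combination of functions $t^k\ee^{ct}$ with $c\in\R$. Let $Z'\subset\C^*$ be the set
of $z$-coordinates of the lifts of $Z$; it is finite modulo $q^{2\Z}$. We take the discs so small that their projections around distinct points of $Z'$ are disjoint. For $z\notin Z'$, put
\[
E_t(z)\coloneqq1+\sum_{p\text{ over }z}\bigl(\ee^{\ii tF_1(p)}-1\bigr)\Pi(p).
\]
Then $E_t^{-1}=E_{-t}$, and $E_t$ satisfies \eqref{twist1} for $\varpi=t\db F_1$ away from $Z'$. At the points of $Z'$ it is meromorphic, with pole orders bounded
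in $t$. Since $\ii F_1$ is real on $Z$, each Laurent coefficient of $E_t-1$ there is an exponential polynomial whose coefficients are operators of finite rank.

Fix $\xi$, and consider \eqref{lin1} for functionals on $\cH_+^{-\sigma}$. The substitution $g=yE_t$ turns it into the following problem: $y$ is holomorphic
off $Z'$, $y(q^2z)=\ee^{\ii\xi}y(z)S^{-1}$, and $yE_t$ is regular on $Z'$. The principal parts of $y=gE_{-t}$ lie in finite-dimensional spaces independent of $t$.
Solutions of the difference equation without poles are multiples of $\ev_\xi$. Hence $y$ lies in a finite-dimensional space independent of $t$.

On this space, regularity of $yE_t$ is a finite linear system whose coefficients are exponential polynomials. By Lemma~\ref{lem:linear}, its kernel is one-dimensional for every
$t$. By Cramer's rule, for large $|t|$ the kernel is spanned by a vector of exponential polynomials. Now \eqref{recover} shows that, for
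$U(t)=\Psi_{t\db F_1}U$ and large $|t|$, each difference $U^+(\xi,t)-U^+(\xi',t)$ is a quotient of exponential polynomials. A non-zero quotient is asymptotic to some
$Ct^k\ee^{ct}$ at each end. Ours are bounded, so they converge. These differences are continuous functions on the compact set $\cI$ and separate its points, so $U(t)$ converges.
\end{proof}

\subsection{Decomposition of the ncILW flow}
\begin{proposition}\label{prop:decomp}
There are angle forms $(\alpha_i)$ as in Lemma~\ref{lem:torus}, numbers $\omega_i\in\R$, and $F_1$ as in Lemma~\ref{lem:split} such that, on $\cI$,
\begin{equation}\label{decomp}
\Psi_{t\varpi_H}=\Theta_t\,\Psi_{t\db F_1},\qquad\Theta_t\coloneqq\Psi_{t\sum_i\omega_i\alpha_i^{0,1}}\qquad(t\in\R).
\end{equation}
\end{proposition}
\begin{proof}
{\em Step 1: orthogonal projection.} Let $\lambda_n^0$ be the eigenvalues \eqref{lambda0} for $U_0$, and put
\[
\varpi_1\coloneqq\varpi_H-\sum_{|n|>N}(2\lambda_n^0-1)\db\chi_n=\phi\,\db\chi .
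\]
Here $\phi$ is holomorphic over the collar, and $\varpi_1\in L^2(\Sigma)$ by Lemma~\ref{lem:asym}$(b)$. Project the real form
$\varpi_1+\overline{\varpi_1}$ orthogonally onto the closure of the forms $\ii\db h-\ii\partial h$, $h\in C_c^\infty(\Sigma,\R)$. The remainder $\alpha$ is closed. By Weyl's
lemma the projection is smooth, and it equals $\ii\db h-\ii\partial h$ for a smooth real $h$ (see \cite[Chapter II]{FK}). After symmetrizing, we have
\begin{equation}\label{Hodge}
\varpi_1=\alpha^{0,1}+\ii\db h,\qquad\alpha,\dd h\in L^2,\qquad\iota^*\alpha=\alpha,\qquad h\circ\iota=-h .
\end{equation}

{\em Step 2: a primitive near infinity.} Let $\Omega$ be the part of $\tilde\Gamma$ with $z\in\cA$ and $\lambda$ outside $\gamma_N$. Its image covers $\Sigma$ up to a relatively
compact set. By Lemma~\ref{lem:curve}, the first homology of $\Omega$ is generated by circles with real centers, lying in the $\lambda$-plane on the graph of $z_*$, or in the $z$-plane on the graphs of
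$\lambda_n$. The involution $\iota$ reverses each of them, so the periods of $\alpha$ vanish. Thus $\alpha=\dd h'$ on $\Omega$, with $h'$ real and $\iota$-invariant. Define
\[
F\coloneqq\begin{cases}h'+\ii h+(1-\chi)\phi&\text{over the collar},\\ h'+\ii h-(\chi\phi)\circ\tau&\text{over the outer collar},\\ h'+\ii h&\text{elsewhere in }\Omega.\end{cases}
\]
By \eqref{Hodge} and Lemma~\ref{lem:asym}$(b)$, $F$ is holomorphic and symmetric, and $\dd F\in L^2(\Omega)$.

If Lemma~\ref{lem:curve}$(b)$ gives a node, its preimages are fixed by $\iota$, so $F$ is real there. The annulus through it is then a component of $\Omega$. We add a real constant to $h'$ on this annulus so that $F$
has equal values at the two preimages. If $z_*\equiv1$, then $\Omega$ consists only of such annuli, and we instead make $F$ vanish at their points over $z=1$. In all cases, the residues of $F\eta_V$ over each
node sum to zero.

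The finite Dirichlet integral has two consequences. First, on the circles $|z|=r$ and $|z|=r/q^2$ in the graph of $\lambda_n$, $F$ differs from real constants by $o(1)$ as
$|n|\to\infty$. Second, on the graph of $z_*$ we have $|\dd F/\dd\lambda|\le C/\operatorname{dist}(\lambda,\partial\Lambda)$. Integrating along the imaginary axis and then along $\gamma_M$, we obtain
\begin{equation}\label{logM}
|F|\le C\log M\quad\text{over }\gamma_M .
\end{equation}

{\em Step 3: the decomposition.} On the $n$th collar, for large $|n|$, $h'-h'\circ\tau^{-1}$ is a real constant $c_n$. Choose a smooth real $\iota$-invariant function $h_*$ on $\Sigma$
which, outside a compact set, equals $h'$ off the collars and $\chi h'+(1-\chi)h'\circ\tau^{-1}$ on them. Then
\[
\alpha+\sum_nc_n\dd\chi_n-\dd h_*
\]
is closed, $\iota$-invariant and compactly supported. The compactly supported first cohomology of $\Sigma$ is spanned by the Poincar\'e duals of simple closed curves, and these curves can be chosen in
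$\Sigma^\circ$. Such a dual plus its pullback by $\iota$ is represented by an angle form. After changing $h_*$ on a compact set, the form above is therefore a finite real combination of angle forms. Hence
\[
\varpi_H=\sum_i\omega_i\alpha_i^{0,1}+\db F_0,\qquad F_0\coloneqq h_*+\ii h .
\]
Outside a compact set, $F_0$ equals $F$ off the collars and $\chi F+(1-\chi)F\circ\tau^{-1}$ on them. Also, $F_0$ is holomorphic near every special point, since all the other terms vanish there.

Choose $N'\ge N$ so large that this description of $F_0$ holds outside $\gamma_{N'}$. Let $Z$ be the finite set of special points represented with $z\in\cA$ and $\lambda$ on or inside $\gamma_{N'}$. Choose real cutoffs $\chi_p$, equal to $1$ near
$p\in Z$ and supported in small discs, with $\chi_{\iota p}=\chi_p\circ\iota$. Put
\[
F_1\coloneqq\sum_{p\in Z}\chi_p\bigl(F_0-\re F_0(p)\bigr),\qquad F_2\coloneqq\Bigl(1-\sum_{p\in Z}\chi_p\Bigr)F_0 .
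\]
The differential of $F_0-F_1-F_2$ is a finite real combination of angle forms, which we add to the list $(\alpha_i)$. It remains to prove that $\Psi_{t\db F_2}$ is the identity.

{\em Step 4: the last term acts trivially.} Let $F_2^M$ be obtained from $F_2$ by replacing $F$ with zero wherever $\lambda$ lies outside $\gamma_M$. This function has compact support. It is smooth except for a jump
across the circle over $\gamma_M$ in the graph of $z_*$. Let $\varpi^M\coloneqq\db F^M_2$, computed off this circle. It is a smooth symmetric form with compact support in $\Sigma^\circ$.

The form $\varpi^M$ differs from $\db F_2$ only on the collars with $|n|\ge M$. There both forms are $\db\chi$ times one of $0$, $F$, $-F\circ\tau^{-1}$, $F-F\circ\tau^{-1}$. By Step 2 and Lemma~\ref{lem:stable},
$\Psi_{t\varpi^M}\to\Psi_{t\db F_2}$ as $M\to\infty$.

Let $V$ be smooth. The function $F_2^M$ vanishes near $Z$, and the residues of $F^M_2\eta_{V_x}$ at the remaining special points cancel by Step 2. Stokes' theorem, \eqref{logM} and
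Lemma~\ref{lem:curve}$(c)$ give
\[
\Bigl|\int_\Sigma\varpi^M\wedge\eta_{V_x}\Bigr|=\Bigl|\oint_{\gamma_M}F\eta_{V_x}\Bigr|\le CM^{-\epsilon}\log M,
\]
uniformly on $\cI$. (If $z_*\equiv1$, there is no boundary term.) Hence $\la\Psi_{t\varpi^M}U-U,V\ra\to0$, and so $\Psi_{t\db F_2}U=U$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
$(a)$ By Lemma~\ref{lem:split}, the limits $U_{\pm\infty}\coloneqq\lim_{t\to\pm\infty}\Psi_{t\db F_1}U_0$ exist in $\cI$. They are fixed points of this flow. By
\eqref{decomp}, the ncILW solutions with these data are $U_{\pm\infty}(t)=\Theta_tU_{\pm\infty}$. By Lemma~\ref{lem:torus}, these solutions are almost periodic, and the maps
$\Theta_t$ are equicontinuous on $\cI$. Since $U(t)=\Theta_t\Psi_{t\db F_1}U_0$, we get $\|U(t)-U_{\pm\infty}(t)\|_s\to0$.

$(b)$ Call $U_0$ {\em $R$-regular} if the determinant $\det\mathsf M$ from \eqref{Schur} has non-zero differential at each point of $\Gamma$ in the compact set
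$\{|\lambda|\le R\}\times\overline{\cA}$. This is an open condition. On a bounded set of data, we can fix $R$ so that $\gamma_N$ lies in $|\lambda|<R$. If $U_0$ is $R$-regular, then by \eqref{Poincare} its differentials
$\eta_V$ can have poles only over the nodes of Lemma~\ref{lem:curve}$(b)$, and these poles are simple. The function $F_1$ vanishes there, because these points are fixed by $\iota$. By Stokes' theorem $X_{\db F_1}(U_0)=0$, so
$U(t)=\Theta_tU_0$ is almost periodic. It remains to show that $R$-regular data are dense.

At a point of $\Gamma$, the kernel and cokernel of $Q$ are represented by vectors $\psi\in\cH_+$ and $\varphi\in\cN_{1/z}$. By \eqref{Q}, the derivative of $\mathsf M$ in the direction $V$ of $U$ is, up to a non-zero factor, the bilinear form
$\la\psi\varphi,V\ra$. Non-zero $\psi$ and $\varphi$ are boundary values of holomorphic functions, so $\psi\varphi\ne0$. By compactness, there are smooth real pairs $V_1,\dots,V_n$ such that
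$(\la\psi\varphi,V_i\ra)_{i\le n}\ne0$ for all non-zero $\psi,\varphi$ at all points of $\Gamma$ in our compact set. This persists for $U_0+\sum y_iV_i$ with $y\in\C^n$ small.

By Hopf's lemma, the values of a complex bilinear map on $\C^d\times\C^d$ without zero divisors span a space of dimension at least $2d-1$. Hence, in the space of $(y,\lambda,z)$, the locus $d\ge2$ has codimension at least
three, and the locus $d=1$ is a hypersurface on which $\partial_y\det\mathsf M\ne0$. A parameter $y$ which is not $R$-regular lies in the projection of the first locus, or is a critical value of the projection of the second. These
parameters are contained in countably many complex submanifolds of positive codimension, which meet $\R^n$ in a null set. This proves density.

$(c)$ See Appendix~\ref{app:special}.\qed

\section{Conclusions}\label{sec:concl}
The classical field theory behind the second quantized elliptic Calogero--Sutherland model of \cite{BLL23} is solved by a linear problem
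(Theorem~\ref{thm:formula}), is globally well-posed (Theorem~\ref{thm:gwp}), and has only asymptotically almost periodic motions (Theorem~\ref{thm:main}). The
interaction between the two chiralities adds one kind of dynamics to that of the BO equation, namely the transient flow of Lemma~\ref{lem:split}. This flow is non-trivial only if the spectral curve is singular or non-reduced.

We have not treated the endpoint $s=-1/2$, where the BO equation is ill-posed \cite{GKT}. Our results concern the classical equation only, and they do not address the
conjectures in \cite{BLL23} on the quantum model and its relation to sine-Gordon theory.

\appendix
\section{Proofs}\label{app:proofs}
\subsection{Proof of Lemma~\ref{lem:asym}}\label{app:asym}
Let $\cB$ be bounded in $\cH^{s'}$, $s'\ge-\sigma$. All constants below are uniform on $\cB$. By \eqref{lambda0}, $\lambda_j^0-j$ is bounded, and it converges uniformly as $j\to\pm\infty$. We first note that
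\begin{equation}\label{scale}
\sum_j\la j\ra^{2t}|(h,\psi_j^0)|^2\le C\|h\|_{t'}^2\qquad(t<t',\ -\sigma\le t'\le s'+1).
\end{equation}
Indeed, \eqref{HS} and a Neumann series give $\|(L^0-\ii\kappa)^{-1}h\|_0\le C\kappa^{\sigma-1}\|h\|_{-\sigma}$ for large $\kappa$. Summing over dyadic $\kappa$ proves the case
$t'=-\sigma$. For $1-\sigma\le t'\le s'+1$, $L^0$ maps $H^{t'}$ to $H^{t'-1}$, so the case $t'-1$ implies the case $t'$. Interpolation between $-\sigma$ and $1-\sigma$ and induction give the rest.

By \eqref{Q},
\[
L(z)-L^0=-\Bigl(\frac{za}{J(z)}-p_+\Bigr)ua-p_+u(a-p_+)+\Bigl(\frac b{J(z)}+p_-\Bigr)wb-p_-w(b-p_-),
\]
and the four multipliers in parentheses are $O(q^{|k|})$. Let $\mathsf A_\lambda$ be the operator on an $\ell^2$ space whose columns are
\[
q^{|k|/2}\la\lambda\ra^{\theta/2}e_k\quad\text{and}\quad q^{|k|/2}\la\lambda\ra^{-\theta/2}\rho,\qquad
\rho\in\{aue_k,\ p_+ue_k,\ bwe_k,\ p_-we_k\},\quad k\in\Z .
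\]
Then $L(z)-L^0=\mathsf A_\lambda\mathsf c(z)\mathsf A_\lambda^*$, where $\mathsf c(z)$ is bounded and independent of $\lambda$ and $U$. Put
$\beta_j\coloneqq\|\mathsf A_j^*\psi^0_j\|^2$. By \eqref{scale},
\begin{equation}\label{beta}
\sum_j\la j\ra^{2t}\beta_j\le C\qquad(t<s'+\theta/2).
\end{equation}
Fix $0<\epsilon<\min(\theta-2\sigma,1-\theta)$, so that $\sum\la j\ra^\epsilon\beta_j\le C$. We have
$\|\mathsf A_\lambda^*\psi_j^0\|^2\le\la\lambda-j\ra^\theta\beta_j$. Let $R^0\coloneqq(L^0-\lambda)^{-1}$ and $Y\coloneqq\mathsf A_\lambda^*R^0\mathsf A_\lambda$. If $\lambda$ has distance at least $1/8$ from all $\lambda^0_j$, the
eigenfunction expansion gives
\begin{gather}
\|Y\|\le C\sum_j\beta_j\la\lambda-j\ra^{\theta-1}\le C\la\lambda\ra^{-\epsilon},\label{Y}\\
\|R^0\mathsf A_\lambda\|^2+\|\mathsf A_\lambda^*R^0\|^2\le C\mathcal E(\lambda),\qquad\mathcal E(\lambda)\coloneqq\sum_j\beta_j\la\lambda-j\ra^{\theta-2}.\label{E}
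\end{gather}
Moreover,
\begin{equation}\label{Esum}
\sum_n\la n\ra^\epsilon\mathcal E(n)\le C,\qquad\oint_{\gamma_M}\mathcal E\,|\dd\lambda|\le C\sum_j\beta_j\la M-|j|\ra^{\theta-1}\le CM^{-\epsilon}.
\end{equation}
For large such $\lambda$, the resolvent of $L(z)$ exists, and
\[
(L(z)-\lambda)^{-1}-R^0=-R^0\mathsf A_\lambda\mathsf c(1+Y\mathsf c)^{-1}\mathsf A_\lambda^*R^0=O(\mathcal E(\lambda)).
\]
Integrating over $|\lambda-\lambda^0_n|=1/8$ and over $\gamma_M$ locates the spectrum and proves $(a)$. Let $Y_n$ be $Y$ without the term $j=n$ of its eigenfunction expansion; it is small throughout the $n$th disc. The eigenvalue equation in this disc is
\[
\lambda-\lambda_n^0=\bigl(\mathsf c(1+Y_n\mathsf c)^{-1}\mathsf A_\lambda^*\psi_n^0,\ \mathsf A^*_\lambda\psi_n^0\bigr).
\]
So $|\lambda_n(z)-\lambda_n^0|\le C\beta_n$, and $(b)$ follows from \eqref{beta}.\qed

\subsection{Proof of Lemma~\ref{lem:curve}}\label{app:curve}
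The operator $\tilde L(z)\coloneqq D-\tilde P(z)U$ also has the form $L^0+\mathsf A_\lambda\tilde{\mathsf c}(z)\mathsf A_\lambda^*$, and $\tilde{\mathsf c}$ is holomorphic near $\overline\cA$, including $z=1$.
So the preceding proof applies to it. Let $\tilde\lambda_n(z)$ be its large eigenvalues and $\tilde R\coloneqq(\tilde L-\lambda)^{-1}$. On $\Lambda$, the bounds \eqref{Y} and \eqref{E} hold with $\tilde R$ in place of $R^0$.
By \eqref{shift}, $L-\tilde L$ has rank one. Solving $(L-\lambda)h=Pf$, we find
\begin{equation}\label{rankone}
\cR f=\tilde R\tilde Pf+\tilde R\one\,\frac{\la f+U\tilde R\tilde Pf,\one\ra}{z-1-\mu},\qquad\mu(\lambda,z)\coloneqq\la U\tilde R\one,\one\ra .
\end{equation}
The function $\mu$ is a fixed combination of matrix elements of $\mathsf A_\lambda^*\tilde R\mathsf A_\lambda$, so $\mu=O(|\lambda|^{-\epsilon})$ on $\Lambda$. There $\Gamma$ has the equation $z=1+\mu$, and $(a)$ follows from Rouch\'e's theorem.

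Over the $n$th disc, $\Gamma$ is the zero set of the holomorphic function $\Delta_n\coloneqq(\lambda-\tilde\lambda_n(z))(z-1-\mu)$, by the determinant formula for rank one perturbations. By the maximum principle in $\lambda$,
\[
\Delta_n-(\lambda-\lambda^0_n)(z-1)\to0\quad\text{uniformly as }|n|\to\infty .
\]
The holomorphic Morse lemma shows that the zero set is a perturbed pair of crossing lines, with the crossing either retained or smoothed. This is the alternative in $(b)$. Each component contains a piece of the graph of a simple eigenvalue $\lambda_n(z)$ or of the graph in $(a)$. So $\cR$ has a simple pole along it, and
$\Delta_n\cR$ is holomorphic.

For $(c)$, \eqref{Poincare} and \eqref{rankone} give
\[
\eta_V=\frac{\la V\tilde R\one,\one\ra+\la U\tilde R\tilde PV\tilde R\one,\one\ra}{z(1-\partial_z\mu)}\,\dd\lambda .
\]
The second term in the numerator is $O(\mathcal E)$ by \eqref{E}. In the first, we insert $\tilde R\one=(\tilde R\tilde L\one-\one)/\lambda$ and use $\la V,\one\ra=0$. Since $L^0e_0=-p_-we_0$, we have
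$\tilde L\one=\mathsf A_\lambda y$ with $\|y\|\le C|\lambda|^{\theta/2}$. So the first term is $O(|\lambda|^{\theta/2-1}\mathcal E^{1/2})=O(|\lambda|^{\theta-2}+\mathcal E)$. Now $(c)$ follows from \eqref{Esum}.\qed

\section{Special solutions}\label{app:special}
\subsection{Proof of Theorem~\ref{thm:gwp}$(b)$}
We apply the traveling wave argument used for the ILW equation in \cite{CFLOP} to the one-soliton solution of \cite{BLL20}. For small $\epsilon>0$, let $U_\epsilon$ be the restriction to
$\im\xi=0$ and $\im\xi=\delta$ of the elliptic function
\[
\mathsf E(\xi)\coloneqq\ii\zeta_1(\xi+\ii\epsilon)-\ii\zeta_1(\xi-\ii\epsilon).
\]
It is real on both lines. Up to constants, its two terms are $U_\epsilon^+$ and $U_\epsilon^-$. For $c\coloneqq2\ii\zeta_1(2\ii\epsilon)$, the elliptic function
$-c\mathsf E+\mathsf E^2-\zeta_1'(\xi+\ii\epsilon)-\zeta_1'(\xi-\ii\epsilon)$ has no poles and is constant. So $U_\epsilon(x-ct)$ solves \eqref{compactform}. As $\epsilon\to0$, $u_\epsilon$ tends to $2\pi$ times the Dirac
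mass in $H^s$ for $s<-1/2$, and $w_\epsilon\to0$. But $c\sim1/\epsilon$, so the first Fourier coefficient $\ee^{-\ii ct}(1+o(1))$ of $u_\epsilon(x-ct)$ has no limit if $t\ne0$.\qed

\subsection{Proof of Theorem~\ref{thm:main}$(c)$}
We construct an analogue of the Akhmediev breather \cite{AK}, using the Hirota form of \cite{BLLII}. Let $\bar u=\bar v=m/2$ and $U^+=\ii\partial_\xi\log\mathsf F$, where $\log\mathsf F$ is periodic and holomorphic in the closed strip. Let
$\mathsf F_0,\mathsf F_1$ be the boundary values of $\mathsf F$. Integrating \eqref{compactform} once in $x$ shows that it holds if
\begin{equation}\label{Hirota}
\bigl(\ii D_t+(-1)^j\ii mD_x-D_x^2\bigr)\,\mathsf F_j\cdot\overline{\mathsf F_j}=0\qquad(j=0,1),
\end{equation}
where $D_t,D_x$ are Hirota derivatives. Condition \eqref{band} says that $|k-m|<q^k(k+m)$. So there is $\omega>0$ such that
\[
A\coloneqq k^2-mk+\ii\omega\quad\text{and}\quad B\coloneqq k^2+mk+\ii\omega\quad\text{satisfy}\quad|A|=q^k|B| .
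\]
We take
\[
\mathsf F\coloneqq1+\ee^{\omega t}\bigl(\bar B\ee^{\ii k\xi}-\bar A\ee^{-\ii k\xi}\bigr)-(1+k^4/\omega^2)\,\overline{AB}\,\ee^{2\omega t}.
\]
In \eqref{Hirota}, the coefficients of $\ee^{\omega t\pm\ii kx}$ and $\ee^{3\omega t\pm\ii kx}$ vanish identically for $j=0$, and they are multiples of $q^k|B|^2-q^{-k}|A|^2=0$ for $j=1$. The only other non-trivial
coefficient is that of $\ee^{2\omega t}$. For both $j$ it equals
\[
-8k^2(k^4+\omega^2)+2k\bigl((2k-m)|B|^2+(2k+m)|A|^2\bigr)=0 .
\]
For large negative $t$, $\mathsf F$ is close to $1$ in the strip, and we obtain a smooth non-constant solution. It extends to all times by Theorem~\ref{thm:gwp}$(a)$. It converges to a constant as $t\to-\infty$, so it is not almost periodic.\qed

\end{document}
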